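# A Green's function proof of the existence of geometrically finite Poincaré–Einstein metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahuaud and Rochon proved that small compactly supported deformations of the conformal infinity of a geometrically finite hyperbolic manifold with cusps of intermediate rank are induced by Einstein metrics. In dimension four they assumed that the cusps have rank one. We give a short proof. The linearized equation is solved by one integral over $\mathbb H^n$, and the integral is bounded by one superharmonic function. The proof also covers rank two cusps in dimension four, and it needs smallness only in $C^{2,\alpha}$.

## 1. Introduction

### Setting

Throughout, $n\ge4$ and $0<\alpha<1$. Unless otherwise indicated, norms, traces and $\nabla$ refer to the hyperbolic metric $h$. We write $\Delta=\nabla^*\nabla$ for the nonnegative Laplacian.

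Let $M=\Gamma\backslash\mathbb H^n$ be a noncompact geometrically finite hyperbolic manifold without cusps of maximal rank. Let $\Omega$ be the domain of discontinuity of $\Gamma$. Then the manifold with boundary $\overline M=\Gamma\backslash(\mathbb H^n\cup\Omega)$ is the union of a compact set and finitely many disjoint cusp regions [MP], [BR, §3]. The $i$-th region is
$$\Gamma_i\backslash\{(x,y,z)\in[0,\infty)\times\mathbb R^{n-1-f_i}\times\mathbb R^{f_i}:R\ge R_i\},\qquad R=\sqrt{x^2+|y|^2},$$
with $h=(dx^2+dy^2+dz^2)/x^2$. Its rank satisfies $1\le f_i\le n-2$. The group $\Gamma_i$ fixes $x$, acts orthogonally on $y$, and acts cocompactly on $z$.

Fix a defining function $\rho$ for $\partial\overline M$ that equals $x/R$ in the cusp regions. Fix smooth positive functions $r_i$ on $\overline M$, with $r_i=1/R$ in the $i$-th region and $r_i=1$ in the others. For a weight $\mu=(\mu_0,\mu_1,\dots)$ put
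$$w_\mu=\rho^{\mu_0}\prod_i r_i^{\mu_i}.$$
We write $u=O_\infty(w_\mu)$ if $|\nabla^\ell u|\le C_\ell w_\mu$ for every $\ell\ge0$.

All covariant derivatives of $\log w_\mu$ of positive order are bounded. In the cusps this holds because $x^{|\beta|}\partial^\beta\log x$ and $x^{|\beta|}\partial^\beta\log R$ are bounded for $|\beta|\ge1$. On the compact part, $\log w_\mu-\mu_0\log x$ is smooth up to the boundary in half-space charts. Consequently $u=O_\infty(w_\mu)$ implies that $u$ lies in every space $C^{k,\alpha}_\mu=w_\mu C^{k,\alpha}$ of [BR].

Put $\bar h=\rho^2h$ and $\hat h=\bar h|_{T\partial\overline M}$. Fix a relatively compact open set $U\subset\partial\overline M$. Let $\hat q$ be a smooth symmetric 2-tensor with compact support in $U$.

Extend $\hat q$ to a tensor $\bar q$ on $\overline M$ as follows. Let it annihilate the $\bar h$-normal, parallel transport it along the normal geodesics of $\bar h$, and multiply by a fixed cutoff. Then $\bar q$ is supported in a fixed compact subset of $\overline M$, and $\|\bar q\|_{C^{2,\alpha}(\overline M)}\le C\|\hat q\|_{C^{2,\alpha}}$. For small $\hat q$ define the metrics
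$$\bar T=\bar h+\bar q,\qquad T=\rho^{-2}\bar T.$$
On $\partial\overline M$ we have $|d\rho|_{\bar T}=|d\rho|_{\bar h}=1$.

We use the Einstein operator in DeTurck's gauge [D], which is twice the operator used in [GL] and [BR]:
$$Q(g,T)=2\operatorname{Ric}(g)+2(n-1)g-\mathcal L_Wg,\qquad W=\operatorname{tr}_g(\nabla^g-\nabla^T).$$

### Previous results

Graham and Lee [GL] deformed the conformal infinity of $\mathbb H^n$. Biquard [Bi] and Lee [L] extended this to nondegenerate conformally compact Einstein manifolds, which include the convex cocompact hyperbolic ones. Lee requires only $C^{2,\alpha}$-smallness.

With cusps, Bahuaud and Rochon [BR, Theorem 1] proved the following. Let $k>n$, and if $n=4$ assume that all cusps have rank one. If $\|\hat q\|_{C^{k,\alpha}}$ is small, there is an Einstein metric $g$ such that $\rho^2g$ is continuous up to $U$ and induces $\hat h+\hat q$ there. The metric is *asymptotically hyperbolic with cusps*. This means that $|d\rho|_{\rho^2g}=1$ on the boundary and that $g-h$ lies in a weighted Hölder space whose weight $\lambda$ has $\lambda_0\ge0$ and $\lambda_i>0$ for $i\ge1$. Their Theorem 7.1 also estimates $g-S$, where $S$ is the Graham–Lee formal solution.

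I know of no other proof of this theorem. Li and Liu [LL] recently constructed Poincaré–Einstein four-manifolds with other types of cusps, using conformally Kähler geometry.

### The result

Call $\mu$ *admissible* if
$$1\le\mu_0<n-1,\qquad \mu_i>0,\qquad \mu_i(\mu_i+f_i)<(n-1-f_i)\mu_0\quad(i\ge1).\tag{1}$$
For example, $(1,\frac1n,\dots,\frac1n)$ is always admissible. If $\mu$ is admissible, so is $\mu/\mu_0$.

**Theorem.** *Let $\mu$ be admissible and put $\nu=\mu/\mu_0$. There is $\varepsilon>0$ with the following property. Whenever $\|\hat q\|_{C^{2,\alpha}}<\varepsilon$, there is a smooth complete metric $g$ on $M$ such that:*

**(a)** *$\operatorname{Ric}(g)+(n-1)g=0$ and $g-T=O_\infty(w_\nu)$.*

**(b)** *Let $S=T+\rho^{-1}a$, where $a$ is a smooth compactly supported symmetric 2-tensor on $\overline M$. If $|Q(S,T)|=O(\rho^{\mu_0})$ as $\rho\to0$, then $g-S=O_\infty(w_\mu)$.*

Part (a) contains [BR, Theorem 1]. Indeed, $|\rho^2g-\bar T|_{\bar h}=|g-T|_h=O(\rho)$. So $\rho^2g$ extends continuously to $\overline M$, induces $\hat h+\hat q$, and satisfies $|d\rho|_{\rho^2g}=1$ on the boundary. Moreover $g-h=O_\infty(\prod_i r_i^{\nu_i})$.

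Part (b) gives the refinement [BR, Theorem 7.1]. The formal solution named there has the form in (b), with $|Q(S,T)|=O(\rho^{n-1})$. For $n>4$ the weights there are $\mu_0=n-2$ and $\mu_i=1/(n-2)$. For $n=4$ and $f_i=1$ they satisfy $\frac32<\mu_0<2$, $\mu_i>0$ and $\mu_i(\mu_i+1)<2\mu_0-2$. All of these are admissible.

### What is new

The proof in [BR] first constructs a formal solution of high order, so that the error lies in $L^2$. It then inverts the linearized operator by solving Dirichlet problems on an exhaustion. That step uses Koiso's identity, uniform boundary Schauder estimates in three families of rescaled charts, and a compactness argument by contradiction.

We need none of these steps. We write the inverse as an integral on $\mathbb H^n$ and dominate its kernel by the scalar Green's function. The geometry of the cusps then enters through one scalar Laplacian, formula (5). No $L^2$ condition on $M$ arises, so the iteration can start from $T$.

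The statement also improves in three ways: rank two cusps are allowed when $n=4$, smallness is needed only in $C^{2,\alpha}$, and the range of weights is larger. As in [BR], cusps of maximal rank are not treated.

Several ideas are borrowed. Obtaining the decay of the Green kernel on $\mathbb H^n$ from spherical symmetry is due to Biquard [Bi] and Lee [L, Chapter 5]; Section 2 gives a direct proof of the case we need. The gauge argument is that of [GL], and the weights are those of [BR]. Measuring Hölder norms on a cover is standard; see [BR] and [HJ].

We quote only textbook elliptic theory, standard curvature formulas, and McKean's inequality [M]:
$$\int_{\mathbb H^n}|d\varphi|^2\ge\frac{(n-1)^2}4\int_{\mathbb H^n}\varphi^2\qquad\text{for compactly supported Lipschitz }\varphi.$$

## 2. The Green kernel on hyperbolic space

The linearization of $Q(\cdot,h)$ at $h$ is the Lichnerowicz Laplacian plus $2(n-1)$; see [GL] or [L, Chapter 1]. Explicitly, it is
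$$Lu=\Delta u-2u+2(\operatorname{tr}u)h.$$

For compactly supported $u$ on $\mathbb H^n$, Kato's inequality $|d|u||\le|\nabla u|$ and McKean's inequality give $\int|\nabla u|^2\ge\frac94\int|u|^2$. Hence
$$\int\langle Lu,u\rangle\ge\frac19\int|\nabla u|^2\ge\frac14\int|u|^2.$$
By the Lax–Milgram theorem, $L$ has a bounded self-adjoint inverse $G$ on $L^2(\mathbb H^n)$. It commutes with isometries.

By local elliptic theory, $G$ has a kernel $G(p,o)$ that is smooth off the diagonal and is $O(d(p,o)^{2-n})$ near it. Also $G(\cdot,o)$ is square integrable outside the unit ball about $o$. This follows by duality: if $\tau\in L^2$ vanishes on that ball, interior estimates give $|G\tau(o)|\le C\|\tau\|_{L^2}$.

The Green's function of the scalar Laplacian is
$$G_0(t)=\frac1{|\mathbb S^{n-1}|}\int_t^\infty(\sinh s)^{1-n}\,ds.$$

**Lemma 1.** $|G(p,o)|\le C\,G_0(d(p,o))$.

*Proof.* Fix $o$, and put $t=d(\cdot,o)$ and $F=G(\cdot,o)$. Regard $F$ as the tuple of tensor fields $F\xi$, where $\xi$ runs through an orthonormal basis of $\operatorname{Sym}^2T_o^*\mathbb H^n$. Its Hilbert–Schmidt norm $\phi=|F|$ depends only on $t$. The function $G_0$ is comparable to $t^{2-n}$ near $0$ and to $e^{-(n-1)t}$ near infinity. So it suffices to show that $\phi=O(e^{-(n-1)t})$ as $t\to\infty$.

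*Symmetry determines the angular derivatives.* At a point $p$ with $t\ge1$, choose an orthonormal frame $e_0=\partial_t,e_1,\dots,e_{n-1}$. For $j\ge1$, let $Z_j$ be the Killing field that rotates about $o$ with unit angular speed in the geodesic plane tangent to $e_0,e_j$. At $p$,
$$Z_j=\sinh t\;e_j,\qquad \nabla Z_j=\cosh t\;A_j,$$
where $A_je_0=e_j$, $A_je_j=-e_0$, and $A_j$ annihilates the other frame vectors. Viewing symmetric tensors as matrices, we get
$$\mathcal L_{Z_j}F=\sinh t\;\nabla_{e_j}F-\cosh t\;[A_j,F].$$
Every rotation $\gamma$ about $o$ satisfies $\gamma^*(F\xi)=F(\gamma^*\xi)$. Differentiating this gives $|\mathcal L_{Z_j}F|\le C\phi$. Therefore
$$\nabla_{e_j}F=[A_j,F]+O(e^{-t}\phi).\tag{2}$$

For a symmetric matrix $u$, the matrix $[A_j,u]$ is symmetric. Its $(0,0)$ entry is $-2u_{0j}$, and its $(0,k)$ entry is $u_{00}\delta_{jk}-u_{jk}$ for $k\ge1$. Keeping only row and column $0$, we find
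$$\begin{aligned}\sum_{j\ge1}|[A_j,u]|^2&\ge4\sum_{j\ge1}u_{0j}^2+2\sum_{j,k\ge1}(u_{jk}-u_{00}\delta_{jk})^2\\&=2|u|^2-4u_{00}\operatorname{tr}u+2n\,u_{00}^2\\&\ge2|u|^2-2(\operatorname{tr}u)^2.\end{aligned}\tag{3}$$

Since $LF=0$ away from $o$, we have $\langle\Delta F,F\rangle=2|F|^2-2|\operatorname{tr}F|^2$. Since $\phi$ is radial, $|d\phi|\le|\nabla_{e_0}F|$. So wherever $\phi>0$ and $t\ge1$, (2) and (3) give
$$\begin{aligned}\phi\,\Delta\phi&=\langle\Delta F,F\rangle-|\nabla F|^2+|d\phi|^2\\&\le2|F|^2-2|\operatorname{tr}F|^2-\sum_{j\ge1}|\nabla_{e_j}F|^2\ \le\ C_0e^{-t}\phi^2.\end{aligned}\tag{4}$$

*Comparison.* For $\eta\ge0$ put $b_\eta=e^{-(n-1)t}-e^{-(n-1/2)t}+\eta e^{-t}$. On radial functions, $\Delta=-\partial_t^2-(n-1)\coth t\,\partial_t$. Choose $t_0\ge1$ large, independently of $\eta$. Then on $[t_0,\infty)$ the function $b_\eta$ is positive and decreasing, and
$$\Delta b_\eta\ge-b_\eta''-(n-1)b_\eta'=\tfrac{2n-1}4e^{-(n-1/2)t}+\eta(n-2)e^{-t}>C_0e^{-t}b_\eta.$$

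Suppose that $\phi/b_\eta$ has a positive local maximum $c$ in $(t_0,\infty)$. Then $cb_\eta-\phi$ has a local minimum equal to $0$ at that point. But its Laplacian there is positive by (4), which is impossible.

Square integrability gives $\liminf_{t\to\infty}e^t\phi=0$, so $\liminf_{t\to\infty}\phi/b_\eta=0$ for $\eta>0$. Hence $\phi/b_\eta\le\phi(t_0)/b_\eta(t_0)$ on $[t_0,\infty)$. Letting $\eta\to0$ finishes the proof. ∎

## 3. Inverting $L$ on $M$

In this section $\mu$ is any admissible weight and $w=w_\mu$. Since all the exponents are positive, $w$ is bounded and tends to $0$ at infinity in $M$.

**Lemma 2.** *There is a smooth function $v$ on $M$ with $0<v\le Cw$ and $\Delta v\ge w$.*

*Proof.* In half-space coordinates, $\Delta=-x^2\sum_k\partial_k^2+(n-2)x\partial_x$. In the $i$-th cusp region this gives
$$\Delta x^s=s(n-1-s)x^s,\qquad\Delta R^{-m}=-m(m+f_i)\rho^2R^{-m},\qquad\langle d\log x,d\log R\rangle=\rho^2.$$
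There $w=x^{\mu_0}R^{-\mu_0-\mu_i}$, so the product rule yields
$$\frac{\Delta w}w=\mu_0(n-1-\mu_0)(1-\rho^2)+\big[(n-1-f_i)\mu_0-\mu_i(\mu_i+f_i)\big]\rho^2.\tag{5}$$
By (1), this is a convex combination of two positive constants.

Near the remaining compact part of $\partial\overline M$, in half-space charts, $w$ is $x^{\mu_0}$ times a smooth positive function. Thus $\Delta w/w=\mu_0(n-1-\mu_0)+O(\rho)$ there. It follows that, for some $c>0$, we have $\Delta w\ge cw$ outside a compact subset of $M$. In particular this holds on $\{w\le2\kappa\}$ for some $\kappa>0$.

Choose a smooth concave nondecreasing function $\Phi$ that is the identity on $[0,\kappa]$ and is constant on $[2\kappa,\infty)$. Then
$$\Delta\Phi(w)=\Phi'(w)\Delta w-\Phi''(w)|dw|^2$$
is nonnegative everywhere, and it is at least $cw$ on $\{w\le\kappa\}$.

Next choose $0\le\psi\in C_c^\infty(M)$ with $\Delta\psi=w$ on the compact set $\{w\ge\kappa\}$. To obtain $\psi$, solve this scalar equation with zero boundary values on a larger smooth bounded domain, and multiply by a cutoff. Then $v=N\Phi(w)+\psi$ has the required properties for large $N$. ∎

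From now on, identify tensors on $M$ with $\Gamma$-invariant tensors on $\mathbb H^n$. Let $B_p\subset\mathbb H^n$ be the unit ball about $p$, with normal coordinates. For any weight $\lambda$, including $\lambda=0$, let $X^\ell_\lambda$ be the Banach space of invariant symmetric 2-tensors with finite norm
$$\|u\|_{\ell,\lambda}=\sup_{p\in\mathbb H^n}w_\lambda(p)^{-1}\|u\|_{C^{\ell,\alpha}(B_p)}.$$
The balls $B_p$ are all isometric, and $d\log w_\lambda$ is bounded. So interior Schauder estimates hold in these norms, regardless of the injectivity radius of $M$.

**Proposition 3.** *The operator $L:X^2_\mu\to X^0_\mu$ is an isomorphism, with inverse*
$$G\tau(p)=\int_{\mathbb H^n}G(p,p')\,\tau(p')\,dp'.$$

*Proof.* Apply Green's formula to the lift of $v$ on the ball $B(p,t)\subset\mathbb H^n$:
$$v(p)=\big(\text{mean of }v\text{ on }\partial B(p,t)\big)+\int_{B(p,t)}\big[G_0(d(p,p'))-G_0(t)\big]\Delta v(p')\,dp'.$$
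Drop the first term, which is positive, and let $t\to\infty$. Lemmas 1 and 2 then give
$$\int_{\mathbb H^n}|G(p,p')|\,w(p')\,dp'\le C\int_{\mathbb H^n}G_0(d(p,p'))\,\Delta v(p')\,dp'\le Cv(p)\le C'w(p).\tag{6}$$
So for $\tau\in X^0_\mu$ the integral $G\tau$ converges absolutely, and $|G\tau|\le C\|\tau\|_{0,\mu}\,w$. It is $\Gamma$-invariant because the kernel is invariant under isometries.

The identities $LG\tau=\tau$ and $GLu=u$ hold for compactly supported tensors on $\mathbb H^n$. Multiply $\tau\in X^0_\mu$ and $u\in X^2_\mu$ by cutoffs that exhaust $\mathbb H^n$ and are uniformly bounded in $C^2$. By (6) and dominated convergence, both identities persist in the limit, the first in the sense of distributions. Interior regularity and Schauder estimates now give $\|G\tau\|_{2,\mu}\le C\|\tau\|_{0,\mu}$. ∎

## 4. Proof of the Theorem

### The initial error

Let $a$ be a symmetric 2-tensor supported in a fixed compact subset of $\overline M$. Dilating in half-space charts shows that $\|\rho^{j-2}a\|_{C^{\ell,\alpha}(B_p)}\le C\rho(p)^j\|a\|_{C^{\ell,\alpha}(\overline M)}$. The functions $r_i$ are bounded below near the support. Hence
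$$\|\rho^{j-2}a\|_{\ell,\lambda}\le C\|a\|_{C^{\ell,\alpha}(\overline M)}\qquad\text{whenever }\lambda_0\le j.\tag{7}$$
In particular $\|T-h\|_{2,0}\le C\varepsilon$, and $T\in X^\ell_0$ for every $\ell$.

Let $\bar\nabla$ be the connection of $\bar T$. The formula for the Ricci tensor under a conformal change reads
$$\frac\rho2\,Q(T,T)=\rho\operatorname{Ric}(\bar T)+(n-2)\bar\nabla^2\rho+\Big(\operatorname{tr}_{\bar T}\bar\nabla^2\rho+(n-1)\frac{1-|d\rho|^2_{\bar T}}\rho\Big)\bar T.$$
The numerator of the fraction vanishes on $\partial\overline M$. So the right side is smooth on $\overline M$, and the division by $\rho$ costs only one derivative.

The same expression with $\bar h$ in place of $\bar T$ is zero. Subtracting it, we see that $\rho\,Q(T,T)$ is supported in $\operatorname{supp}\bar q$ and is $O(\varepsilon)$ in $C^{0,\alpha}(\overline M)$. Since $\nu_0=1$, (7) gives
$$\|Q(T,T)\|_{0,\nu}\le C\varepsilon,\qquad Q(T,T)\in X^\ell_\nu\ \text{ for every }\ell.\tag{8}$$

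### Contraction

In any coordinates, DeTurck's operator has the standard form
$$Q(g,T)_{kl}=-g^{ij}\partial_i\partial_jg_{kl}+E_{kl}(g,\partial g,T,\partial T,\partial^2T),\tag{9}$$
where $E$ is a universal smooth function.

Call $g$ *$\delta$-close* if $\|g-h\|_{2,0}\le\delta$. For small $\delta$ and $\delta$-close $g_0,g_1,T$, we have
$$Q(g_1,T)-Q(g_0,T)=L'(g_1-g_0),\qquad L'=\int_0^1D_1Q\big((1-s)g_0+sg_1,\,T\big)\,ds,\tag{10}$$
where $D_1Q$ is the linearization in the first argument. By (9), the coefficients of $L'-L$ are $O(\delta)$ in $C^{0,\alpha}(B_p)$, uniformly in $p$. Since $I-GL'=G(L-L')$, Proposition 3 lets us fix $\delta>0$ so that every such $L'$ satisfies
$$\|I-GL'\|\le\tfrac12\quad\text{on }X^2_\nu\text{ and on }X^2_\mu.\tag{11}$$
Shrink $\delta$ so that every $\delta$-close $g$ also satisfies $\frac12h\le g\le2h$ and $\operatorname{Ric}(g)<0$.

Choose $\theta>0$ so that $\|u\|_{2,\nu}\le\theta$ implies $\|u\|_{2,0}\le\delta/2$. By (7) and (8), we can choose $\varepsilon$ so that $\|T-h\|_{2,0}\le\delta/2$ and $\|GQ(T,T)\|_{2,\nu}\le\theta/2$. By (10) and (11), the map
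$$u\longmapsto u-G\,Q(T+u,T)$$
is $\frac12$-Lipschitz on the closed ball of radius $\theta$ in $X^2_\nu$, and it maps that ball into itself. Let $u$ be its fixed point and put $g=T+u$. Then $g$ is a complete metric with negative Ricci curvature, and $Q(g,T)=0$.

### Regularity

Suppose $g\in X^\ell_0$ for some $\ell\ge2$. Then $g^{ij}$ and $E$ in (9) are bounded in $C^{\ell-1,\alpha}(B_p)$, uniformly in $p$. Interior Schauder estimates give $g\in X^{\ell+1}_0$. By induction, $g$ is smooth and all its derivatives are bounded.

By (10), $L'u=-Q(T,T)$. Here $L'$ has scalar, uniformly elliptic principal part, and its coefficients are now bounded in every $C^\ell(B_p)$, uniformly in $p$. Interior Schauder estimates and (8) give $u\in X^\ell_\nu$ for every $\ell$. That is, $g-T=O_\infty(w_\nu)$.

### The metric is Einstein

In this step all operations refer to $g$. The Bianchi operator $\operatorname{div}-\frac12d\operatorname{tr}$ annihilates $g$ and $\operatorname{Ric}(g)$. It sends $\mathcal L_Wg$ to $-\Delta W+\operatorname{Ric}(W)$. Applying it to $Q(g,T)=0$ gives $\Delta W=\operatorname{Ric}(W)$, and therefore
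$$\tfrac12\Delta|W|^2=\operatorname{Ric}(W,W)-|\nabla W|^2.$$
We have $|W|\le C|\nabla^Tu|\le Cw_\nu$, which tends to $0$ at infinity. If $W\not\equiv0$, then $|W|^2$ attains a positive maximum. At that point the left side is nonnegative and the right side is negative, a contradiction.

Hence $W=0$, and $Q(g,T)=0$ becomes $\operatorname{Ric}(g)+(n-1)g=0$. This proves (a).

### Comparison with formal solutions

Let $S=T+\rho^{-1}a$ be as in (b). Replace $a$ by $\chi(\rho/s)a$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. This changes $S$ only on a compact subset of $M$, so it affects neither the hypothesis nor the conclusion.

The covariant derivatives of $\chi(\rho/s)$ are bounded independently of $s$. The estimate preceding (7) therefore gives $\|S-T\|_{2,0}=O(s)$. Taking $s$ small, we may assume that $S$ is $\delta$-close.

The tensor $\rho^2Q(S,T)$ is smooth and compactly supported on $\overline M$. For the Ricci term, smoothness follows from the conformal change formula. For the gauge term, it follows because the vector field $\operatorname{tr}_S(\nabla^S-\nabla^T)$ is $\rho$ times a smooth one. By hypothesis, $\rho^2Q(S,T)$ vanishes on the boundary to order at least $\lceil\mu_0\rceil$. So (7) gives $Q(S,T)\in X^\ell_\mu$ for every $\ell$.

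By (a) and (7), $g-S\in X^2_\nu$. By (10), applied to $S$ and $g$, it solves the linear equation
$$L'(g-S)=-Q(S,T).$$
By (11) and Proposition 3, this equation has a solution in $X^2_\mu\subset X^2_\nu$, and it has only one solution in $X^2_\nu$. Hence $g-S\in X^2_\mu$. Interior Schauder estimates give $g-S=O_\infty(w_\mu)$, as before. This proves (b). ∎
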